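# Parallel walls: a short proof of the Ayala–Francis characterization of factorization homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala and Francis proved that homology theories for $B$-framed topological $n$-manifolds are equivalent to $n$-disk algebras. We give a short proof. The bar construction of a collar-gluing is, up to a final functor, the Čech diagram of the cover by complements of parallel walls. Excision, the crux of the theorem, then becomes the classical fact that a space is the homotopy colimit of an open cover. For the version of the theorem that allows all manifolds, we also remove the use of Kirby–Siebenmann and Quinn theory.

## 1. Introduction

### The theorem

Manifolds are topological, Hausdorff and second countable. Fix a map $B\to \mathrm{BTop}(n)$. Fix also a $\otimes$-presentable symmetric monoidal ∞-category $\mathcal V$: it is presentable, and $\otimes$ preserves colimits in each variable.

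Let $\mathcal M$ be the ∞-category of $B$-framed $n$-manifolds without boundary and their embeddings [AF, Definition 2.7]. It is symmetric monoidal under disjoint union. We allow either of two classes of objects:

* **(a)** the *finitary* manifolds, meaning interiors of compact manifolds with possibly empty boundary;
* **(b)** all manifolds.

Let $\mathcal D\subset\mathcal M$ be the full subcategory of finite disjoint unions of Euclidean spaces. A *disk algebra* is a symmetric monoidal functor $A:\mathcal D\to\mathcal V$. Its *factorization homology* is the left Kan extension
$$\int_MA=\operatorname*{colim}_{D\in\mathcal D_{/M}}A(D).$$

A *collar-gluing* is a continuous map $f:M\to[-1,1]$ that is a manifold bundle over $(-1,1)$, with fibre $M_0$. Its *pieces* are
$$M'=f^{-1}[-1,1),\qquad M_0\times\mathbb R\cong f^{-1}(-1,1),\qquad M''=f^{-1}(-1,1].$$
The manifold $M$ and its pieces are understood to lie in $\mathcal M$.

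A *homology theory* is a symmetric monoidal functor $F:\mathcal M\to\mathcal V$ for which the *excision map*
$$F(M')\otimes_{F(M_0\times\mathbb R)}F(M'')\longrightarrow F(M)$$
is an equivalence for every collar-gluing. We recall the construction of this map in §3. In case (b) we also require $\operatorname{colim}F(U_j)\simeq F(\bigcup U_j)$ for every increasing sequence of open subsets. Homology theories form a full subcategory $\mathbf H(\mathcal M,\mathcal V)\subset\operatorname{Fun}^\otimes(\mathcal M,\mathcal V)$.

**Theorem** (Ayala–Francis). *In both cases, for all $n$, $B$ and $\mathcal V$, factorization homology is an equivalence*
$$\int:\ \operatorname{Fun}^\otimes(\mathcal D,\mathcal V)\xrightarrow{\ \simeq\ }\mathbf H(\mathcal M,\mathcal V).$$
*Its inverse is restriction to $\mathcal D$, that is, evaluation on $\mathbb R^n$.*

Case (a) is the main theorem of [AF] (Theorems 1.2 and 3.24). Case (b) is the variant indicated in the footnote to [AF, Definition 2.1]. The finiteness convention is discussed in §6.

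### Previous proofs

The theorem has two halves: $\int A$ satisfies excision, and a homology theory is determined by its values on disks.

Most of the work in [AF] goes into the first half, of which there is an earlier treatment in [Fr]. The argument has five stages:

1. The maximal subgroupoid of $\mathcal D_{/M}$ is identified with configuration spaces, using the Kister–Mazur theorem (Lemma 2.12).
2. The ∞-category $\mathcal D_{/M}$ is shown to be a localization of a poset of disks (Proposition 2.19).
3. Factorization homology of the closed interval is computed (Lemma 3.11).
4. An auxiliary ∞-category $\mathcal D\mathsf{isk}_f$ is shown to map to $\mathcal D_{/M}$ by a final functor, using hypercovers (Lemma 3.21).
5. A pushforward formula is deduced (Proposition 3.23).

The later accounts [AFT, AF2] also go through the pushforward. The localization theorem needed further justification, which is supplied in [Ar] and [KSW].

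The most direct alternative we know is due to Krannich and Kupers [KK1, §3], who prove a gluing formula for the presheaves $\operatorname{Emb}(-,M)$ of smooth manifolds. See [KK2] for the topological setting. Their argument passes to framed configuration spaces, resolves these by a semisimplicial *space* of walls, and applies a microfibration argument.

The second half is proved in [AF] by handle induction. It uses the theorems of Moise, Kirby–Siebenmann and Quinn; see also [AF2, Remark 3.38].

### What is new

1. **Excision follows from two short lemmas** (Lemmas 2 and 3). They replace all five stages above. They use no configuration spaces, Kister–Mazur theorem, localization, hypercovers, pushforward or microfibrations.
2. **Case (b) needs no structure theory of topological manifolds.** An induction on the number of charts reduces it to Sard's theorem and smooth Morse theory.
3. **Dimension four is completed in case (a).** The argument in [AF] applies a finite handle induction to a smoothing of a punctured 4-manifold, whose handle decomposition may be infinite. A retract argument supplies the missing step.

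In case (a) we keep the handle induction of [AF] and quote the same classical geometric theorems. No result of [AF] is used.

Several ideas are borrowed. Resolving by walls appears in [KK1], and recording the gaps in a union of intervals appears in [Si] and [AF]. Lemma 2 is a variant of Segal's unravelling construction [Se]. The statement of Lemma 3, descent for Weiss covers, is known [BW, AF2, Ar, KSW], and we give a direct proof. The induction on charts follows the pattern of Bredon's proof of the de Rham theorem [Bre, Chapter V]. The simplification comes from taking the walls *discrete*, so that they index an ordinary open cover of the embedding space itself.

## 2. Formal preliminaries

We use three general facts, none of which concerns manifolds.

**Open covers.** Call an open cover $(W_i)_{i\in I}$ of a space $X$ a *meet cover* if $I$ is a poset with binary meets and $W_{i\wedge j}=W_i\cap W_j$. For a meet cover, $\operatorname{hocolim}_I W_i\to X$ is a weak equivalence. This goes back to [Se]. For arbitrary spaces see [DI], or [HA, Theorem A.3.1], of which it is a special case.

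**Quillen's Theorem A.** A functor $g:\mathcal C\to\mathcal C'$ is final if each comma category $c'\downarrow g$ is weakly contractible. Restriction along a final functor does not change colimits [HTT, Theorem 4.1.3.1 and Proposition 4.1.1.8].

**Lax monoidal Kan extension.** Let $\iota$ be a symmetric monoidal functor between small ∞-categories. Restriction along $\iota$ of lax symmetric monoidal functors to $\mathcal V$ has a left adjoint. On underlying functors this adjoint is ordinary left Kan extension. See [HA, Corollary 3.1.3.5] and [HN, Lemma 3.4.6].

The forgetful functor from $B$-framed to unframed manifolds is by definition a pullback of $\mathsf{Spaces}_{/B}\to\mathsf{Spaces}_{/\mathrm{BTop}(n)}$. It is therefore a right fibration. This has three consequences, which are all we need to know about framings.

* A diagram of manifolds over a $B$-framed manifold $M$ inherits $B$-framings uniquely. In particular, $\mathcal D_{/M}$ does not depend on $B$.
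* For $U\to M$ in $\mathcal M$, the space $\operatorname{Map}_{\mathcal M}(D,U)$ is the homotopy pullback of
$$\operatorname{Emb}(D,U)\to\operatorname{Emb}(D,M)\leftarrow\operatorname{Map}_{\mathcal M}(D,M).$$
* A morphism of $\mathcal M$ is an equivalence if its underlying unframed morphism is one.

**Lemma 1.** *Factorization homology defines a fully faithful functor $\operatorname{Fun}^\otimes(\mathcal D,\mathcal V)\to\operatorname{Fun}^\otimes(\mathcal M,\mathcal V)$, left adjoint to restriction.*

*Proof.* The adjunction exists for lax symmetric monoidal functors. Its unit is an equivalence because $\mathcal D\subset\mathcal M$ is full. It remains to see that $\int A$ is strong monoidal when $A$ is.

Since $\otimes$ preserves colimits in each variable, the lax structure map is
$$\int_MA\otimes\int_NA\ \simeq\operatorname*{colim}_{(D,D')\in\mathcal D_{/M}\times\mathcal D_{/N}}A(D\sqcup D')\longrightarrow\int_{M\sqcup N}A.$$
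It is induced by $\sqcup:\mathcal D_{/M}\times\mathcal D_{/N}\to\mathcal D_{/M\sqcup N}$. This functor is an equivalence, because a connected disk in $M\sqcup N$ lies in exactly one summand and stays there under isotopy. The map $\mathbb 1\to\int_\emptyset A$ is an equivalence because $\emptyset\in\mathcal D$. ∎

## 3. The bar construction is a Čech diagram

Fix a collar-gluing $f:M\to[-1,1]$ and a trivialization $f^{-1}(-1,1)\cong M_0\times(-1,1)$. Put $J=(-\tfrac12,\tfrac12)$. For a finite set $T\subset J$, remove the corresponding parallel walls:
$$M_T=M\smallsetminus f^{-1}(T).$$
If $T$ has $p+1\ge1$ elements, stretching in the interval direction gives
$$M_T\cong M'\sqcup(M_0\times\mathbb R)^{\sqcup p}\sqcup M''.\tag{1}$$

**The excision map.** Let $\Delta$ be the category of nonempty finite linear orders, and let $\Delta_+$ also include the empty order. Let $\mathcal J$ be the topological category whose objects are the finite sets $T\subset J$. A morphism $T\to T'$ is a continuous, strictly increasing map
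$$\varphi:[-1,1]\smallsetminus T\longrightarrow[-1,1]\smallsetminus T'$$
that is the identity outside $J$.

Such a $\varphi$ jumps over each point of $T'$ at a unique point of $T$. This defines an order-preserving map $T'\to T$. The morphisms inducing a given order-preserving map form a nonempty convex set, which is open and closed in the mapping space. Hence $\mathcal J\simeq\Delta_+^{\mathrm{op}}$.

Send $T$ to $M_T$, and send $\varphi$ to $\mathrm{id}_{M_0}\times\varphi$, extended by the identity. Since $M_\emptyset=M$, this defines a simplicial object
$$\mathrm{Bar}:\Delta^{\mathrm{op}}\to\mathcal M_{/M}.$$
Its terms are given by (1), its face maps merge adjacent summands, and its degeneracies insert units. For symmetric monoidal $F$, the simplicial object $F\circ\mathrm{Bar}$ is the two-sided bar construction. The excision map is $\operatorname{colim}(F\circ\mathrm{Bar})\to F(M)$.

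**The Čech diagram.** Let $Q$ be the poset of nonempty finite subsets of $J$, with an arrow $T\to T'$ when $T\supseteq T'$. Let $g:Q\to\Delta^{\mathrm{op}}$ send $T$ to its underlying linear order. The inclusions $[-1,1]\smallsetminus T\subset[-1,1]\smallsetminus T'$ are morphisms of $\mathcal J$, so
$$\mathrm{Bar}\circ g\ \simeq\ \bigl(T\mapsto (M_T\subset M)\bigr).\tag{2}$$

This is the only property of $\mathrm{Bar}$ that we use. The bar construction of [AF, §§3.2–3.3] also satisfies (2), since it is defined by extending $U\mapsto f^{-1}U$ and recording the gaps of $U$. The next lemma therefore shows, in particular, that their excision map agrees with ours.

**Lemma 2.** *The functor $g:Q\to\Delta^{\mathrm{op}}$ is final. Consequently the excision map of any symmetric monoidal $F$ is equivalent to the map induced by inclusions,*
$$\operatorname*{colim}_{T\in Q}F(M_T)\longrightarrow F(M).\tag{3}$$

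*Proof.* The comma category $[p]\downarrow g$ is the poset of pairs $(T,\alpha)$ with $T\in Q$ and $\alpha:T\to[p]$ order-preserving. Its arrows are restrictions.

Partially order $P=J\times[p]$ by
$$(t,a)<(t',a')\iff t<t'\text{ and }a\le a'.$$
Taking graphs identifies the pairs $(T,\alpha)$ with the nonempty finite chains of $P$. So the nerve of $[p]\downarrow g$ is the barycentric subdivision of the nerve of $P$.

The poset $P$ is directed, because $(t,a)$ and $(t',a')$ both lie below $(t'',p)$ for any $t''\in J$ greater than $t$ and $t'$. Its nerve is therefore contractible. Now apply Theorem A and (2). ∎

## 4. Factorization homology is a homology theory

**Lemma 3.** *Let $(U_i)_{i\in I}$ be a meet cover of $M\in\mathcal M$ by objects of $\mathcal M$. Suppose that every finite subset of $M$ lies in some $U_i$. Then for every disk algebra $A$,*
$$\operatorname*{colim}_{i\in I}\int_{U_i}A\xrightarrow{\ \simeq\ }\int_MA.$$

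*Proof.* The functor $\int A$ is the restricted Yoneda functor $\mathcal M\to\operatorname{PSh}(\mathcal D)$ followed by the colimit-preserving extension of $A$. Colimits of presheaves are computed objectwise. So it suffices to show, for each $D\in\mathcal D$, that
$$\operatorname*{colim}_i\operatorname{Map}_{\mathcal M}(D,U_i)\to\operatorname{Map}_{\mathcal M}(D,M)$$
is an equivalence. Colimits of spaces are stable under pullback, so we may forget the framings. We must then prove that
$$\operatorname*{hocolim}_i\operatorname{Emb}(D,U_i)\to\operatorname{Emb}(D,M)$$
is a weak equivalence.

Identify $D$ with a finite disjoint union of open unit balls, and let $C$ be its set of centres. Put
$$W_i=\{e\in\operatorname{Emb}(D,M): e(C)\subset U_i\}.$$
These sets are open and satisfy $W_{i\wedge j}=W_i\cap W_j$. They cover $\operatorname{Emb}(D,M)$ because $e(C)$ is finite. Hence $\operatorname{hocolim}W_i\simeq\operatorname{Emb}(D,M)$.

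It remains to show that each inclusion $\operatorname{Emb}(D,U_i)\subset W_i$ is a weak equivalence. Let $r_s:D\to D$ scale each ball by $s\in(0,1]$. Let $(e_x)_{x\in K}$ be a continuous family in $W_i$, with $K$ compact. By the tube lemma there is $\delta>0$ such that $e_x(r_\delta D)\subset U_i$ for all $x$.

The homotopy $e_x\circ r_s$, with $s$ running from $1$ to $\delta$, stays in $W_i$ and ends in $\operatorname{Emb}(D,U_i)$. Any member that starts in $\operatorname{Emb}(D,U_i)$ stays there. Taking $K$ to be a closed ball of any dimension, with boundary mapped into $\operatorname{Emb}(D,U_i)$, shows that the inclusion is a weak equivalence. ∎

**Proposition 4.** *For every disk algebra $A$, the functor $\int A$ is a homology theory.*

*Proof.* Consider a collar-gluing. We have $M_T\cap M_{T'}=M_{T\cup T'}$. A finite subset of $M$ meets only finitely many of the walls $f^{-1}(t)$, so it lies in some $M_{\{t\}}$. Thus Lemma 3 applies to $(M_T)_{T\in Q}$ and shows that (3) is an equivalence for $F=\int A$. By Lemma 2, this is excision.

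In case (b), Lemma 3 also applies to an increasing sequence of open sets, viewed as a cover of their union. This gives the additional axiom. ∎

## 5. A homology theory is determined by its values on disks

Let $F$ be a homology theory, let $A=F|_{\mathcal D}$, and let $\varepsilon:\int A\to F$ be the counit. By Lemma 1 and Proposition 4, the theorem follows once $\varepsilon$ is shown to be an equivalence.

Call a manifold $M$ in our class *determined* if $\varepsilon_M$ is an equivalence for every $B$-framing of $M$. We have the following closure properties.

* **(D1)** *The manifolds $\emptyset$ and $\mathbb R^n$ are determined, and so are finite disjoint unions of determined manifolds.* Indeed, $\varepsilon$ is monoidal and is an equivalence on $\mathcal D$.
* **(D2)** *If the three pieces of a collar-gluing of $M$ are determined, so is $M$.* Each $M_T$ with $T\in Q$ is determined by (1) and (D1), and (3) is an equivalence for both $F$ and $\int A$.
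* **(D3)** *If $L$ is determined and there are embeddings $M\to L\to M$ whose composite is isotopic to the identity, then $M$ is determined.* Pull back a $B$-framing of $M$ along both embeddings. The composite is then an equivalence in $\mathcal M$, so $\varepsilon_M$ is a retract of $\varepsilon_L$.
* **(D4)** *In case (b), the union of an increasing sequence of determined open sets is determined.* Both functors send this union to a colimit.

Write $\mathbb D^k$ for the closed unit ball. A *finite handlebody* is a compact $n$-manifold built from $\emptyset$ by successively attaching finitely many handles $\mathbb D^k\times\mathbb D^{n-k}$ along $S^{k-1}\times\mathbb D^{n-k}$.

We use two standard facts. Boundaries of manifolds have collars [Bro]. Also, every smooth manifold is the union of an increasing sequence of interiors of finite handlebodies, namely regular sublevel sets of a proper Morse function that is bounded below [Mi].

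**Lemma 5.** *The interior of a finite handlebody is determined.*

*Proof.* Induct on an upper bound for the indices of the handles, and for a fixed bound on the number of handles. The empty handlebody and the attachment of a $0$-handle are covered by (D1). So let $L=L_0\cup(\mathbb D^k\times\mathbb D^{n-k})$ with $k\geq1$.

On $M=\operatorname{int}L$, define $f(x,y)=1-2|x|$ on the last handle and $f=-1$ elsewhere. This is a collar-gluing with the following pieces.

* The piece $M''$ is the open handle, a copy of $\mathbb R^n$.
* The middle piece is $S^{k-1}\times\mathbb R^{n-k+1}$. It is the interior of a handlebody with one $0$-handle and one $(k-1)$-handle.
* The piece $M'$ is obtained from the manifold with boundary $\operatorname{int}L_0\cup(S^{k-1}\times\operatorname{int}\mathbb D^{n-k})$ by attaching an external open collar. So $M'\cong\operatorname{int}L_0$.

The first is determined by (D1), and the other two by induction. Apply (D2). ∎

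### Proof of the theorem in case (a)

Here, and only here, we quote the same two geometric theorems as [AF].

* For $n\ne4$, every compact $n$-manifold, possibly with boundary, is a finite handlebody. For $n\le3$ this follows from triangulability [Mo]. For $n=5$ see [FQ, §9.1], and for $n\ge6$ see [KS, Essay III, §2].
* Every connected noncompact $4$-manifold is smoothable (Quinn; see [FQ, §8.2]).

If $n\neq4$, Lemma 5 finishes the proof. Let $n=4$. By (D1) we may assume that $M$ is connected.

Suppose first that $M$ is noncompact, and write $M=\operatorname{int}N$ with $N$ compact. Pushing inward along a collar of $\partial N$ isotopes $\mathrm{id}_M$ to an embedding whose image has compact closure in $M$. Since $M$ is smoothable, this image lies in the interior of a finite handlebody $L\subset M$. Lemma 5 and (D3), applied to $M\to\operatorname{int}L\to M$, show that $M$ is determined.

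Now suppose that $M$ is closed. Choose a chart $\mathbb R^4\subset M$, and put $f(x)=1-2|x|$ on its unit ball and $f=-1$ elsewhere. This is a collar-gluing with pieces $M\smallsetminus\{0\}$, $S^3\times\mathbb R$ and $\mathbb R^4$. All three are connected, noncompact and finitary, hence determined. By (D2), so is $M$. ∎

### Proof of the theorem in case (b)

By Lemma 5 and (D4), every open subset of $\mathbb R^n$ is determined. Call an open subset of a manifold a *chart* if it is homeomorphic to an open subset of $\mathbb R^n$. By second countability and (D4), it suffices to treat manifolds covered by $k$ charts for some finite $k$. We induct on $k$, the case $k=1$ being done.

Write $M=U\cup V$, where $V$ is a chart and $U$ is a union of $k-1$ charts. Give $V$ the smooth structure of an open subset of $\mathbb R^n$. By normality there is an open set $O$ with
$$M\smallsetminus U\subset O\subset\overline O\subset V.$$
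Choose a smooth function $V\to[0,1]$ that is $1$ on $M\smallsetminus U$ and $0$ outside $O$. Extend it by zero to a continuous function $h$ on $M$. Then $\{h<1\}\subset U$ and $\{h>0\}\subset V$.

By Sard's theorem, $h|_V$ has a regular value $c\in(\tfrac13,\tfrac23)$. The level set $H=h^{-1}(c)$ is a two-sided smooth hypersurface, closed as a subset of $V$. Choose a tubular neighbourhood $H\times[-1,1]$ that is closed in $V$ and lies in $h^{-1}[\tfrac13,\tfrac23]$. Orient it so that $h-c$ has the sign of the second coordinate. The set $h^{-1}[\tfrac13,\tfrac23]$ is closed in $M$, so the tubular neighbourhood is closed in $M$ too.

Let $f:M\to[-1,1]$ be the second coordinate on $H\times[-1,1]$ and the sign of $h-c$ elsewhere. This map is continuous and is a collar-gluing. Its pieces satisfy
$$M'\subset\{h<1\}\subset U,\qquad H\times(-1,1)\subset M''\subset\{h>0\}\subset V.$$
Thus $M'$ is covered by $k-1$ charts, and each of the other two pieces is a chart. By induction and (D2), $M$ is determined. ∎

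## 6. The finiteness convention

In [AF, Definition 2.1], finiteness is phrased as the existence of a finite good cover, and a footnote states that such manifolds are interiors of compact manifolds. In [AF2, §2.1] the two conditions are treated as equivalent.

Read literally, they differ. The Whitehead manifold has a good cover by two open sets [Ga], but it is not the interior of a compact manifold. We have used the description by compact manifolds because it is the one on which the proof in [AF] relies: that proof inducts over finite handle decompositions and evaluates $F$ on every stage.

Our proof is otherwise insensitive to this choice. Sections 2–4 apply to any class of manifolds that contains $\mathbb R^n$ and is closed under finite disjoint unions, including the literal good-cover class. Section 5 in case (a) uses only the manifolds that the original proof uses: the components of $M$, interiors of finite handlebodies, punctured closed 4-manifolds, and disjoint unions of these. For a wild manifold such as Whitehead's, neither proof gives uniqueness without the axiom on increasing unions. With that axiom, case (b) covers every manifold.
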